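\documentclass[a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition*}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Gaussian tail spaces in every dimension]{Growth of the Ornstein--Uhlenbeck operator\\ on Gaussian tail spaces in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a standard Gaussian vector in $\R^n$, let $p\in(1,\infty)$, and let $h$ be a polynomial orthogonal to all polynomials of degree less than $d$. We prove that
$$
(\E|\nabla h(X)|^p)^{1/p}\geq c_p\sqrt{\frac{d}{\min\{n,d\}^{\kappa_p}}}\,(\E|h(X)|^p)^{1/p},
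\qquad \kappa_p=\frac2\pi\arcsin\Big|1-\frac2p\Big|.
$$
The case $n=1$ is a theorem of Eskenazis and Ivanisvili. For $1<p<2$ we show that the exponent $\kappa_p$ is optimal up to a universal factor, for all $n$ and $d$. For every $p$, we express the best constant for given $n$ and $d$, up to factors depending on $p$, through the dimension-free constant in degree $\min\{n,d\}$. We also find the exact order of the corresponding bound for the Ornstein--Uhlenbeck operator when $d\geq n$ and $h$ takes values in an arbitrary Banach space.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Tail spaces on the hypercube and in Gauss space}

A function $f:\{-1,1\}^n\to\mathbb C$ belongs to the $d$-th tail space if it has no Walsh coefficients of order less than $d$. Mendel and Naor \cite{MN} asked whether for $1<p<\infty$ the hypercube Laplacian satisfies
\begin{equation}\label{cube}
\|\Delta f\|_p\geq c_p\,d\,\|f\|_p
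\end{equation}
on this space, with $c_p>0$ independent of $n$ and $d$. They posed the question for vector-valued functions. By the central limit theorem, every dimension-free bound of this type passes to the Ornstein--Uhlenbeck operator $L$ on $\R^n$. On the real line, Eskenazis and Ivanisvili \cite{EI3} proved the optimal estimates
\begin{equation}\label{line}
\|f'\|_p\geq c_p\sqrt d\,\|f\|_p\qquad\text{and}\qquad\|Lf\|_p\geq c_p\,d\,\|f\|_p
\end{equation}
on the $d$-th Gaussian tail space, by duality from a Jackson inequality of Freud.

Complex hypercontractivity gives \eqref{cube} with $d^{1-\kappa_p}$ in place of $d$, where
$$
\kappa_p=\frac2\pi\arcsin\Big|1-\frac2p\Big|;
$$
see \cite[Theorem~11]{EI2} and \cite{IN}. For $p>2$, Cortooms \cite{Cor} improved this to $d/\log^2(2d)$. For $1<p<2$, Heilman and Ivanisvili \cite{HI} recently disproved both \eqref{cube} and its Gaussian analogue. Their theorems give neither a rate of failure nor a bound on the dimension of the examples.

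Thus, for $p<2$, an extension of \eqref{line} to $\R^n$ must lose a factor which grows with $n$. We show that this factor is polynomial, and we determine its exponent up to a universal constant.

\subsection{Definitions and main results}

Let $\gamma_n$ be the standard Gaussian measure on $\R^n$ and write $\|\cdot\|_p$ for the norm of $L^p(\gamma_n)$. Put $L=-\sum_j\partial_j^2+x\cdot\nabla$ and $P_t=e^{-tL}$. We denote by $\Pi_d$ the orthogonal projection onto the polynomials of degree less than $d$, and by $\mathcal P^{\geq d}$ the space of complex-valued polynomials with $\Pi_df=0$. Set $p'=p/(p-1)$, $p^*=\max\{p,p'\}$ and $n\wedge d=\min\{n,d\}$. The letters $c,C$ denote positive universal constants which may change from line to line. Constants in $\lesssim_p$ and $\asymp_p$ depend only on $p$.

\begin{definition*}
For $p\in(1,\infty)$ and integers $n,d\geq1$, let $\lambda_p(n,d)$ be the largest constant such that
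$$
\|Lf\|_p\geq\lambda_p(n,d)\|f\|_p
$$
for all $f\in\mathcal P^{\geq d}$ on $\R^n$. Let $\lambda_p(d)=\inf_n\lambda_p(n,d)$.
\end{definition*}

The best constant in the corresponding inequality for $\|\nabla f\|_p$ is $\asymp_p\sqrt{\lambda_p(n,d)}$; see \eqref{meyer} and Lemma~\ref{test}. Our first result contains \eqref{line} as the case $n=1$.

\begin{theorem}\label{thm1}
For $p\in(1,\infty)$, $n,d\geq1$ and $f\in\mathcal P^{\geq d}$ on $\R^n$, we have
$$
\|Lf\|_p\geq\frac{d}{5p^*n^{\kappa_p}}\|f\|_p\qquad\text{and}\qquad
\|\nabla f\|_p\gtrsim_p\sqrt{\frac{d}{n^{\kappa_p}}}\,\|f\|_p .
$$
\end{theorem}

Next we show that the dependence on the dimension and the dimension-free question of Mendel and Naor are the same problem in Gauss space.

\begin{theorem}\label{thm2}
For $p\in(1,\infty)$ and $n,d\geq1$, we have
$$
\frac{\lambda_p(n,d)}{d}\asymp_p\frac{\lambda_p(n\wedge d)}{n\wedge d}.
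$$
\end{theorem}

In particular, $\lambda_p(d)$ is attained, up to a constant, in dimension $d$. For $p>2$, Theorem~\ref{thm2} and \cite{Cor} give $\lambda_p(n,d)\gtrsim_p d/\log^2(2n)$. Below $2$ the behavior is different.

\begin{theorem}\label{thm3}
There are universal constants $c,C>0$ such that for all $p\in(1,2)$ and $d\geq1$,
$$
\lambda_p(d)\leq C\,d^{\,1-c(2-p)} .
$$
\end{theorem}

By the central limit theorem, the same upper bound holds on the hypercube. Since $\kappa_p\leq 2-p$ for $1<p<2$, the three theorems give bounds whose exponents match up to a universal factor. Following \cite{EI3}, let $F(n,p)$ be the least constant such that $\sqrt d\|f\|_p\leq F(n,p)\|\nabla f\|_p$ for all $d\geq1$ and $f\in\mathcal P^{\geq d}$ on $\R^n$.

\begin{corollary}\label{cor}
There is a universal $c>0$ such that for $p\in(1,2)$ and $n,d\geq1$,
$$
\frac{d}{(n\wedge d)^{\kappa_p}}\lesssim_p\lambda_p(n,d)\lesssim_p\frac{d}{(n\wedge d)^{c\kappa_p}}
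\qquad\text{and}\qquad
n^{c\kappa_p/2}\lesssim_pF(n,p)\lesssim_p n^{\kappa_p/2}.
$$
\end{corollary}

By \cite[Theorem~1]{EI3}, the second pair of bounds also holds for the best constant in the Gaussian Jackson inequality in $L^{p'}(\gamma_n)$. We do not determine the exact exponent. In particular, we do not know whether one can take $c=1$ in Corollary~\ref{cor}.

Finally, for arbitrary Banach spaces we obtain the exact order.

\begin{theorem}\label{thm5}
Let $p\in(1,\infty)$, let $E$ be a complex Banach space, and let $f:\R^n\to E$ be a polynomial with $\Pi_df=0$. Then
$$
\|Lf\|_{L^p(\gamma_n;E)}\geq\frac{d}{2p^*n}\|f\|_{L^p(\gamma_n;E)}.
$$
For $E=C_0(\R^n)$ and all $d\geq n$, this is optimal up to a factor depending only on $p$.
\end{theorem}

Several ideas in the proofs come from earlier work. The use of harmonic measure together with complex hypercontractivity is from \cite{EI2}. A change of the Gaussian variance is used in both \cite{EI3} and \cite{HI}. The idea of iterating a fixed gain by substitution, passing through the torus, is due to \cite{HI}. Our iteration is modeled on XOR amplification and block composition in the theory of approximate degree (see \cite{She}), and the phases of Section~\ref{s3} are smooth relatives of the approximately resilient functions of \cite{DFTWW}.

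\section{Proofs}

We use three classical dimension-free facts. Meyer's inequality $\|\nabla f\|_p\asymp_p\|L^{1/2}f\|_p$ \cite{Mey} and \cite[Lemma~19]{EI1} give
\begin{equation}\label{meyer}
\|\nabla f\|_p^2\lesssim_p\|f\|_p\|Lf\|_p .
\end{equation}
By hypercontractivity \cite[Chapter~5]{Jan}, if $\pi_k$ is the projection onto the $k$-th Hermite level, then
\begin{equation}\label{hyper}
\|\pi_k\|_{p\to p}\leq C_p^k,\qquad\|\Pi_d\|_{p\to p}\leq C_p^d,\qquad\|\Pi_dg\|_p\leq C_p^d\|\Pi_dg\|_2 .
\end{equation}
Lastly, by \cite{Epp} (see also \cite{LP}),
\begin{equation}\label{sector}
\|P_\tau\|_{p\to p}\leq1\qquad\text{whenever}\quad|\arg\tau|\leq\tfrac\pi2(1-\kappa_p).
\end{equation}

Let $\mathcal T_d$ be the kernel of $\Pi_d$ in $L^p(\gamma_n)$. Polynomials are dense and $\Pi_d$ is bounded, so $\mathcal T_d$ is the closure of $\mathcal P^{\geq d}$. We write $\dist_p$ for distance in $L^p$.

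\begin{lemma}\label{test}
If $g$ is locally Lipschitz and $g,|\nabla g|\in L^p(\gamma_n)$, then
$$
\|g\|_p\leq C\sqrt{\frac{p}{\lambda_p(n,d)}}\,\|\nabla g\|_p+3\dist_p(g,\mathcal T_d).
$$
\end{lemma}

\begin{proof}
Put $t=4/\lambda_p(n,d)$ and $A=\frac1t\int_0^tP_s\,ds$. For $u\in\mathcal P^{\geq d}$ we have $LAu=(u-P_tu)/t$, hence $\|Au\|_p\leq\frac12\|u\|_p$. Therefore $\|Ag\|_p\leq\frac12\|g\|_p+\frac32\|g-u\|_p$, and so
\begin{equation}\label{avg}
\|g\|_p\leq2\sup_{s\leq t}\|g-P_sg\|_p+3\dist_p(g,\mathcal T_d).
\end{equation}
Let $X,Y$ be independent standard Gaussian vectors. Then $P_sg(X)=\E_Y\,g(X\cos\theta+Y\sin\theta)$ with $\theta=\arccos e^{-s}\leq\sqrt{2s}$. Differentiating in $\theta$, as in \cite{Pis}, gives
$$
\|g-P_sg\|_p\leq\theta\,\|\nabla g(X)\cdot Y\|_p\leq C\sqrt{ps}\,\|\nabla g\|_p .\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

We begin with a heat smoothing estimate in which the dimension appears only as a prefactor.

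\begin{lemma}\label{heat}
Let $p\in(1,\infty)$, let $E$ be a complex Banach space, and let $f:\R^n\to E$ be a polynomial with $\Pi_df=0$. Then for all $t>0$,
$$
\|P_tf\|_{L^p(\gamma_n;E)}\leq2^ne^{-td/p^*}\|f\|_{L^p(\gamma_n;E)}.
$$
\end{lemma}

\begin{proof}
Write $q=p'$ and $u=fe^{-|x|^2/2}$. The norm of $f$ is a constant multiple of
$$
N(u)=\big\|ue^{|x|^2/(2q)}\big\|_{L^p(dx;E)}.
$$
For $0<a\leq1$ and $b\geq0$ define $A_{a,b}$ by $\widehat{A_{a,b}u}(\xi)=\widehat u(a\xi)e^{-b|\xi|^2/2}$. Then $A_{a,b}A_{a',b'}=A_{aa',\,b+a^2b'}$, and $P_t$ acts on $u$ as $A_{\rho,1-\rho^2}$, where $\rho=e^{-t}$.

The family $M_z=A_{z,\,q(1-z^2)/2}$ extends holomorphically to $|z|<1$ through its kernel
$$
K_z(y,x)=\big(\pi q(1-z^2)\big)^{-n/2}\exp\Big(-\frac{|y|^2-2z\,x\cdot y+z^2|x|^2}{q(1-z^2)}\Big).
$$
Here $x$ enters only through $zx$. Since the moments of $u$ of order less than $d$ vanish, $M_zu$ vanishes to order $d$ at $z=0$. Moreover,
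$$
K_z(y,x)\,e^{\frac{|y|^2-|x|^2}{2q}}=\big(\pi q(1-z^2)\big)^{-n/2}
\exp\Big(-\frac{1+z}{1-z}\,\frac{|x-y|^2}{4q}-\frac{1-z}{1+z}\,\frac{|x+y|^2}{4q}\Big).
$$
The real parts of $\frac{1+z}{1-z}$ and $\frac{1-z}{1+z}$ are positive and add up to $2(1-|z|^4)/|1-z^2|^2$. Integrating the modulus in either variable and applying Schur's test, we get
$$
N(M_zu)\leq\Big(\frac{2|1-z^2|}{1-|z|^4}\Big)^{n/2}N(u).
$$
For $0<r<1$, the maximum principle for $z^{-d}(1-z^2)^{-n/2}M_zu$ on $|z|\leq\sqrt r$ now gives
\begin{equation}\label{Mr}
N(M_ru)\leq2^{n/2}r^{d/2}N(u).
\end{equation}

Next we factor $A_{\rho,1-\rho^2}=A_{a,b}M_r$, where
$$
a^2=\rho^2+\frac{2}{p^*}(1-\rho^2),\qquad b=(1-\rho^2)\Big(1-\frac q{p^*}\Big),\qquad r=\frac\rho a .
$$
If $p\leq2$, then $b=0$, and $A_{a,0}v=a^{-n}v(\cdot/a)$ has norm at most $a^{-n/q}$ with respect to $N$. If $p>2$, then $b=q(1-a^2)$. The kernel of $A_{a,b}$ multiplied by $e^{(|y|^2-|x|^2)/(2q)}$ is then $(2\pi b)^{-n/2}e^{-|x-ay|^2/(2b)}$, so the norm is at most $a^{-n/p}$. In both cases the norm is at most $a^{-n/p^*}\leq2^{n/2}$, because $a^2\geq2/p^*$. Finally,
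$$
r^{-2}=1+\frac2{p^*}(e^{2t}-1)\geq e^{4t/p^*},
$$
and the lemma follows from \eqref{Mr}.
\end{proof}

To prove the theorem, put $\beta=1-\kappa_p$ and $T=2np^*/d$, and let $f\in\mathcal P^{\geq d}$ with $\|f\|_p=1$. The function $\log\|P_\tau f\|_p$ is subharmonic. It is at most $0$ on the sector $|\arg\tau|\leq\beta\pi/2$ by \eqref{sector}, and at most $-n$ on $[T,\infty)$ by Lemma~\ref{heat}. On the sector slit along $[T,\infty)$, the bounded harmonic function $\frac2\pi\Re\arcsin\big((\tau/T)^{1/\beta}\big)$ equals $0$ on the sides and $1$ on the slit. Hence
$$
\log\|P_tf\|_p\leq-\frac{2n}{\pi}\Big(\frac tT\Big)^{1/\beta},\qquad0<t\leq T.
$$
Thus for $t_0=Tn^{-\beta}$ the operator $P_{t_0}$ has norm at most $e^{-2/\pi}$ on $\mathcal P^{\geq d}$. Consequently
$$
\|f\|_p\leq\int_0^\infty\|P_tLf\|_p\,dt\leq\frac{t_0}{1-e^{-2/\pi}}\|Lf\|_p\leq\frac{5p^*n^{\kappa_p}}{d}\|Lf\|_p .
$$
The gradient estimate follows from Lemma~\ref{test}. \hfill$\Box$

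\subsection{Proof of Theorem~\ref{thm2}}

The constant $\lambda_p(n,d)$ is nonincreasing in $n$ and nondecreasing in $d$. It suffices to treat $d\geq n$, since for $n>d$ we then have
$$
\lambda_p(d)\leq\lambda_p(n,d)\leq\lambda_p(d,d)\lesssim_p\lambda_p(d).
$$
Below, $K$ is a sufficiently large constant depending only on $p$.

We first show that $\lambda_p(n)\lesssim_p\frac nd\lambda_p(n,d)$. This follows from monotonicity if $d\leq Kn$, so assume that $\sigma^2=Kn/d<1$. By \eqref{meyer}, there is $f\in\mathcal P^{\geq d}$ on $\R^n$ with $\|f\|_p=1$ and $\|\nabla f\|_p^2\lesssim_p\lambda_p(n,d)$. Put
$$
g(x,y)=f\big(\sqrt{1-\sigma^2}\,x+\sigma y\big).
$$
We let all operators act on $g$ in the variable $y$ and take norms in $L^p(\gamma_n\otimes\gamma_n)$. If $e^{-2s}=\frac12$, Mehler's formula shows that $P_sg$ has the same law as $P_tf$, where $e^{-2t}=1-\sigma^2/2$. In particular $t\geq\sigma^2/4$. By \eqref{hyper} and Lemma~\ref{heat},
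$$
\|\Pi_ng\|_p\leq\sum_{k<n}2^{k/2}\|\pi_kP_sg\|_p\leq C_p^n\,e^{-Kn/(4p^*)}\leq\frac16 .
$$
Apply Lemma~\ref{test} to $g(x,\cdot)$ and take the $L^p$ norm in $x$. This gives
$$
\lambda_p(n)\leq\lambda_p(n,n)\lesssim_p\sigma^2\|\nabla f\|_p^2\lesssim_p\frac nd\,\lambda_p(n,d).
$$

For the reverse inequality, choose $N$ and $f\in\mathcal P^{\geq n}$ on $\R^N$ with $\|f\|_p=1$ and $\|\nabla f\|_p^2\lesssim_p\lambda_p(n)$. We pull $f$ back to $\R^n$ by a random map. Put
$$
R^2=Kd,\qquad a=K^2d/n^2 .
$$
Let $X_1,\ldots,X_N$ be independent smooth centered Gaussian fields on $\R^n$ with covariance $e^{-a|y-y'|^2/2}$, defined on a probability space $\Omega$, and let $X=(X_1,\ldots,X_N)$. The map $Uh=h\circ X$ is an isometry of $L^r(\gamma_N)$ into $L^r(\Omega\times\gamma_n)$ for every $r$. For fixed $y$, the derivatives $\partial_jX_i(y)$ are independent $N(0,a)$ variables and are independent of $X(y)$. Hence
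\begin{equation}\label{gradU}
\|\nabla Uf\|_p\lesssim_p\sqrt{an}\,\|\nabla f\|_p .
\end{equation}
For $h\in L^2(\gamma_N)$, the field $Uh$ is stationary with covariance $\sum_k\|\pi_kh\|_2^2\,e^{-ka|y-y'|^2/2}$. Its spectral measure is therefore $\sum_k\|\pi_kh\|_2^2\,N(0,kaI_n)$.

Let $B_R$ be the Euclidean ball of radius $R$ in $\R^n$, and let $V$ be the Fourier multiplier in $y$ with the de la Vall\'ee Poussin symbol $|B_R|^{-1}\mathbf 1_{B_{2R}}*\mathbf 1_{B_R}$. The symbol takes values in $[0,1]$, equals $1$ on $B_R$ and vanishes outside $B_{3R}$. By the Cauchy--Schwarz inequality and Plancherel's theorem, its kernel has $L^1$ norm at most $2^{n/2}$. Consider
$$
E_1=VU(I-\Pi_n),\qquad E_2=\Pi_d(I-V)U
$$
as operators from $L^r(\gamma_N)$ to $L^r(\Omega\times\gamma_n)$. For $1<r<\infty$, stationarity and \eqref{hyper} bound their norms by $C_r^n$ and $C_r^d$ respectively. For $r=2$, the spectral measure gives
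\begin{align*}
\|E_1\|_{2\to2}^2&\leq\gamma_n\{\xi:\ na|\xi|^2\leq9R^2\}=\gamma_n\{\xi:\ |\xi|^2\leq9n/K\}\leq(9e/K)^{n/2},\\
\|E_2\|_{2\to2}^2&\leq\sup_{|\xi|\geq R}\|\Pi_de^{i\xi\cdot y}\|_2^2\leq2^de^{-Kd/2}.
\end{align*}
The last step uses that $\|\pi_ke^{i\xi\cdot y}\|_2^2=e^{-|\xi|^2}|\xi|^{2k}/k!$, whence
\begin{equation}\label{poisson}
\|\Pi_de^{i\xi\cdot y}\|_2^2\leq\sum_k2^{d-k}\|\pi_ke^{i\xi\cdot y}\|_2^2=2^de^{-|\xi|^2/2}.
\end{equation}
If $p\neq2$, fix $r\in(1,\infty)$ such that $p$ lies strictly between $2$ and $r$. By the Riesz--Thorin theorem, both operators have norm at most $\frac1{12}$ on $L^p$ once $K$ is large. Almost surely,
$$
Uf-E_1f-E_2f=(I-\Pi_d)(I-V)Uf\in\mathcal T_d .
$$
Apply Lemma~\ref{test} to $Uf$ and take the $L^p(\Omega)$ norm. By \eqref{gradU},
$$
\lambda_p(n,d)\lesssim_p an\,\|\nabla f\|_p^2\lesssim_p\frac dn\,\lambda_p(n).
$$
This completes the proof. \hfill$\Box$

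\subsection{Proof of Theorem~\ref{thm3}}\label{s3}

Until the last step we assume that $\frac32\leq p<2$, and we put $\delta=\frac2p-1$. We work on powers of $\T=\R/2\pi\mathbb Z$ with Haar probability measure. Let $\mathcal S_d$ be the space of $L^p$ functions whose Fourier coefficients vanish at all frequencies with fewer than $d$ nonzero entries. If $W\in\mathcal S_d$ and $W'\in\mathcal S_{d'}$ depend on disjoint sets of variables, then $WW'\in\mathcal S_{d+d'}$. This includes the case $d'=0$, in which $W'$ is arbitrary.

\begin{definition*}
A Lipschitz function $\phi:\T^m\to\R$ is a $(d,\eta)$-phase if
$$
\dist_p(e^{is\phi},\mathcal S_d)\leq\eta\qquad\text{for all } s\in[1,2].
$$
Its energy is $\E|\nabla\phi|^2$.
\end{definition*}

By conjugation, the same bound then holds for $s\in[-2,-1]$. We first construct a phase whose degree exceeds its energy by a large constant factor, with $\log d=O(1/\delta)$. Then we compose it with itself repeatedly.

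\begin{lemma}\label{base}
There is a universal $\eta\in[\frac12,1)$ with the following property. For every $A\geq1$ there are integers $m,d$, a number $\Lambda\geq1$ and a $(d,\eta)$-phase on $\T^m$ of energy at most $\Lambda$, such that
$$
d\geq A\Lambda,\qquad\log m\leq d,\qquad\log d\leq C_A/\delta ,
$$
where $C_A$ depends only on $A$.
\end{lemma}

The idea is that, for $p<2$, a sum of independent symmetric variables is controlled in $L^p$ by the $L^2$ norms of their small values and the $L^p$ norms of their large values. This allows a summand $u$ for which $\log|u|$ has a convex corner. At such a corner, a function with only high frequencies can oscillate slowly, because the Hilbert transform of a jump is logarithmically large.

\begin{proof}
Let $\vartheta>0$ be sufficiently small, depending only on $A$, and put
$$
b=\frac{\delta}{4\pi},\qquad N=e^{1/(b\vartheta)},\qquad M=\lceil N/\vartheta^2\rceil,\qquad d=\lfloor M/20\rfloor .
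$$
The constants $c,C$ in this proof do not depend on $\vartheta$ or $p$.

\smallskip
\emph{Step 1: one block.} On $\T^M=[-\pi,\pi)^M$ let $X_j=2|\theta_j|/\pi-1$ and $S=\sum_jX_j$. The $X_j$ are $1$-Lipschitz, independent and uniform on $[-1,1]$. Write $Z(\zeta)=\E e^{\zeta X_1}=\sinh\zeta/\zeta$. Under the tilted law $Z(\vartheta)^{-M}e^{\vartheta S}\,d\mathbb P$, the sum $S$ has mean $s_0\in[0,\vartheta M]$, and
$$
y=\vartheta(S-s_0)
$$
has a centered log-concave density $\varrho$ with variance $\sigma^2\in[cN,2N]$. Hence $\varrho\leq1/\sigma$ everywhere and $\varrho\geq c/\sigma$ on $[-c\sigma,c\sigma]$; see \cite[Section~5]{LV}. For small $\vartheta$, this interval contains $[-1/\delta,0]$, and $\delta\sigma\geq1$.

Under Haar measure, $y$ has density $we^{-y}\varrho(y)$, where $w=Z(\vartheta)^Me^{-\vartheta s_0}\in[e^{-2N},1]$. Put $\ell=\lceil\delta\sigma/w\rceil$, so that $\ell\leq e^{3N}$. Then
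\begin{equation}\label{density}
\ell we^{-y}\varrho(y)\leq2\delta e^{-y}\ \text{ on }\R,\qquad
\ell we^{-y}\varrho(y)\geq c\delta e^{-y}\ \text{ on }[-1/\delta,0].
\end{equation}

\smallskip
\emph{Step 2: a function which oscillates slowly near the origin.} Define
$$
\omega(y)=\int_1^N\Big(1-\frac{a}{a-iy}\Big)da,\qquad
u(y)=\exp\Big(\Big(\frac12+\frac\delta4\Big)y+\frac{iy}\vartheta+b\,\omega(y)\Big).
$$
We have $\Re\omega(y)=\int_1^N\frac{y^2}{a^2+y^2}\,da\in[0,\frac\pi2|y|]$ and $\frac1p=\frac{1+\delta}2$. Therefore
\begin{equation}\label{size}
e^{\delta y/2}\leq|u(y)|^2e^{-y}\leq e^{\delta y/4}\quad(y\leq0),\qquad
|u(y)|^pe^{-y}\leq e^{-\delta y/8}\quad(y\geq0).
\end{equation}
Moreover,
$$
\omega'(y)=-i\Big(\log\frac{N-iy}{1-iy}+\frac{iy}{1-iy}-\frac{iy}{N-iy}\Big).
$$
Since $b\log N=1/\vartheta$, it follows that for $|y|\leq1/\delta$,
\begin{equation}\label{slow}
|u'(y)/u(y)|\leq1+b\,|\omega'(y)+i\log N|\leq1+Cb\log(e/\delta)\leq C .
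\end{equation}

\smallskip
\emph{Step 3: $u(y)$ is close to $\mathcal S_d$.} Let $Q$ be the orthogonal projection of $L^2(\T^M)$ onto the frequencies with fewer than $d$ nonzero entries. Split each factor of $e^{\zeta S}=\prod_je^{\zeta X_j}$ into its mean $Z(\zeta)$ and a centered part, whose variance is $Z(2\Re\zeta)-|Z(\zeta)|^2$. Weighting the terms with $k$ centered factors by $2^{d-k}$ gives
$$
\|Qe^{\zeta S}\|_2^2\leq2^d\Big(\frac{|Z(\zeta)|^2+Z(2\Re\zeta)}{2}\Big)^M .
$$
Suppose that $0\leq\Re\zeta\leq\vartheta$ and $\Im\zeta\geq1$. Then $|Z(\zeta)|\leq\sin1+e^\vartheta-1$. For small $\vartheta$ the expression in parentheses is thus at most $e^{-1/10}$, and $\|Qe^{\zeta S}\|_2\leq e^{-M/40}$.

Now $\frac{a}{a-iy}=\int_0^\infty ae^{-a\xi}e^{i\xi y}\,d\xi$. So $\omega$ is the Fourier transform of a measure on $[0,\infty)$ of total variation at most $2N$. Expanding the exponential, the same holds for $e^{b\omega}$, with total variation at most $e^{2bN}\leq e^N$. Thus $u(y)$ is a superposition, of total mass at most $e^N$, of functions $e^{\zeta(S-s_0)}$ with $\zeta$ as above. Since $s_0\geq0$, for small $\vartheta$ we get
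\begin{equation}\label{low}
\ell\,\|Q[u(y)]\|_2\leq e^{4N-M/40}\leq e^{-N}.
\end{equation}

\smallskip
\emph{Step 4: many blocks.} Take $\ell$ independent copies $y_k$ of $y$ and $\ell$ further independent angles $\alpha_k$. The total number of variables is $m=\ell(M+1)$. Fix a Lipschitz function $\chi:\R\to[0,1]$ which is supported in $[-1,0]$ and equals $1$ on $[-\frac23,-\frac13]$. Put
$$
U_k=\Re\big(e^{i\alpha_k}u(y_k)\big),\qquad V_k=\chi(\delta y_k)U_k,\qquad
W=\sum_{k=1}^\ell U_k,\qquad\phi=\frac12\sum_{k=1}^\ell V_k .
$$
By \eqref{low}, $\dist_p(W,\mathcal S_d)\leq e^{-N}$. Independent symmetric real variables satisfy $\E|\sum\xi_k|^p\leq\sum\E|\xi_k|^p$ for $p\leq2$. Hence \eqref{density} and \eqref{size} give
$$
\|W\|_p\leq\Big\|\sum_kU_k\mathbf 1_{\{y_k\leq0\}}\Big\|_2+\Big\|\sum_kU_k\mathbf 1_{\{y_k>0\}}\Big\|_p\leq8^{1/2}+16^{1/p}\leq19 .
$$
They also give $|V_k|\leq1$, $\ell\,\E V_1^2\leq1$ and $\ell\,\E U_1V_1\geq c$. For $s\in[1,2]$, independence and symmetry now yield
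$$
\E[W\sin s\phi]=\ell\,\E\Big[U_1\sin\frac{sV_1}2\Big]\Big(\E\cos\frac{sV_1}2\Big)^{\ell-1}
\geq\frac\ell4\,\E[U_1V_1]\Big(1-\frac\ell2\E V_1^2\Big)\geq c_1 ,
$$
where $c_1>0$ is universal. We use the elementary inequality $|1+z|^p\leq1+p\Re z+6|z|^p$, valid for $z\in\mathbb C$. For $0<\varepsilon<1$ it gives
$$
\|e^{is\phi}-i\varepsilon W\|_p^p=\E|1-i\varepsilon We^{-is\phi}|^p\leq1-c_1\varepsilon+6\cdot19^2\varepsilon^{3/2}.
$$
Fix a universal $\varepsilon$ for which the right side is at most $1-c_1\varepsilon/2$. Then
$$
\dist_p(e^{is\phi},\mathcal S_d)\leq1-c_1\varepsilon/4+e^{-N}.
$$
For small $\vartheta$, $\phi$ is therefore a $(d,\eta)$-phase with $\eta=\max\{\frac12,1-c_1\varepsilon/8\}$.

Finally, $|\nabla y|^2\leq\vartheta^2M\leq2N$. By \eqref{slow}, \eqref{density} and \eqref{size},
$$
\E|\nabla\phi|^2\leq CN\ell\,\E\big[|u(y)|^2\mathbf 1_{[-1/\delta,0]}(y)\big]\leq CN=:\Lambda .
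$$
Since $d\geq cN/\vartheta^2$, for small $\vartheta$ we have $d\geq A\Lambda$ and $\log m\leq3N+\log(M+1)\leq d$. Also $\log d\leq4\pi/(\delta\vartheta)+\log(2/\vartheta^2)\leq C_A/\delta$.
\end{proof}

From now on $\eta$ is the constant of Lemma~\ref{base}.

\begin{lemma}\label{xor}
There is a universal integer $B$ such that, for every integer $j\geq1$, the sum of $Bj$ independent copies of a $(d,\eta)$-phase is a $(jd,2^{-j})$-phase.
\end{lemma}

\begin{proof}
Write $e^{is\phi}=W+W'$ with $W\in\mathcal S_d$ and $\|W'\|_p\leq\eta$, so that $\|W\|_p\leq2$. Expand the product of $Bj$ independent copies. The terms with at least $j$ factors $W$ lie in $\mathcal S_{jd}$. For any $z\in(0,1)$, the norms of the remaining terms add up to at most $z^{-j}(\eta+2z)^{Bj}$. Take $z=(1-\eta)/4$ and $B$ large.
\end{proof}

\begin{lemma}\label{compose}
There is a universal $C_0\geq1$ with the following property. Suppose that there is a $(d,\eta)$-phase on $\T^m$ of energy at most $\Lambda$, where $\Lambda\geq1$, and let $j=\lceil C_0\log(2m\Lambda)\rceil$. Then there is a $(jd^2,\eta)$-phase of energy at most $C_0j\Lambda^2$ in at most $C_0j^2m^2$ variables.
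\end{lemma}

\begin{proof}
Let $\Phi$ be the sum of $2B$ independent copies of the given phase. It is a $(d,\frac14)$-phase in $m_1=2Bm$ variables, of energy at most $2B\Lambda$. Fix $s\in[1,2]$. Convolution with the product Fej\'er kernel of order $k$ is a contraction of $L^p$ and preserves $\mathcal S_d$. Its multiplier $\prod_i(1-|\xi_i|/k)_+$ differs from $1$ by at most $\sqrt{m_1}|\xi|/k$. So it moves $e^{is\Phi}$ by at most $\sqrt{8Bm_1\Lambda}/k$ in $L^2$. Take $k=\lceil8\sqrt{8Bm_1\Lambda}\,\rceil$. We obtain a trigonometric polynomial $W\in\mathcal S_d$, of degree at most $k$ in each variable, with
$$
\|e^{is\Phi}-W\|_p\leq\tfrac38,\qquad\|W\|_p\leq2 .
$$

For $0\leq l\leq\log_2k$, let $\psi_l$ be independent sums of $Bj$ copies of the given phase. With one further variable $\theta_0$, define the $\T$-valued map
$$
\Theta=\theta_0+\sum_l2^{-l}\psi_l \pmod{2\pi}.
$$
It is uniformly distributed and independent of $|\nabla\Theta|$, and $\E|\nabla\Theta|^2\leq1+2Bj\Lambda$. Let $\nu$ be an integer with $1\leq|\nu|\leq k$. For some $l$ we have $2^{-l}|\nu|\in[1,2]$, and $e^{i\nu\Theta}$ is the product of $e^{i\nu2^{-l}\psi_l}$ and a unimodular function of the other variables. By Lemma~\ref{xor}, there is $w_\nu\in\mathcal S_{jd}$ with $\|e^{i\nu\Theta}-w_\nu\|_p\leq2^{-j}$.

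On the trigonometric polynomials of degree at most $k$ in $L^p(\T)$, consider the isometry $Ug=g\circ\Theta$ and the linear map $T$ given by $T1=1$ and $Te^{i\nu\theta}=w_\nu$. Then $\|T-U\|\leq2k2^{-j}$. By Fubini's theorem, the norm of a tensor product of operators between subspaces of $L^p$ is at most the product of their norms. Hence, if $C_0$ is large enough,
$$
\|T^{\otimes m_1}-U^{\otimes m_1}\|\leq(1+2k2^{-j})^{m_1}-1\leq\tfrac1{16}.
$$
Each character in $W$ involves at least $d$ variables, so $T^{\otimes m_1}W\in\mathcal S_{jd^2}$. Let $\Theta_1,\ldots,\Theta_{m_1}$ be independent copies of $\Theta$, and put $\phi'=\Phi(\Theta_1,\ldots,\Theta_{m_1})$. This function does not depend on $s$, and
$$
\|e^{is\phi'}-T^{\otimes m_1}W\|_p\leq\tfrac38+\tfrac2{16}\leq\eta .
$$
By the chain rule and the independence noted above, $\phi'$ has energy at most $2B\Lambda(1+2Bj\Lambda)$. It has at most $m_1(1+(1+\log_2k)Bjm)$ variables. Both bounds are as claimed when $C_0$ is large.
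\end{proof}

We now finish the proof. Start with the phase of Lemma~\ref{base} for $A=eC_0$, with parameters $(m_0,d_0,\Lambda_0)$, and apply Lemma~\ref{compose} repeatedly. This gives $(d_r,\eta)$-phases of energy at most $\Lambda_r$ in $m_r$ variables, where
$$
d_{r+1}=j_rd_r^2,\quad\Lambda_{r+1}=C_0j_r\Lambda_r^2,\quad m_{r+1}\leq C_0j_r^2m_r^2,\quad j_r=\lceil C_0\log(2m_r\Lambda_r)\rceil .
$$
The ratio $d_r/(C_0\Lambda_r)$ is squared at each step. Also $j_0\leq Cd_0$ and $j_{r+1}\leq Cj_r$, so that
$$
\log d_{r+1}\leq2\log d_r+\log d_0+C(r+1).
$$
Therefore, with a universal constant $C_1$,
\begin{equation}\label{growth}
\Lambda_r/d_r\leq\exp(-2^r),\qquad\log d_r\leq2^r(2\log d_0+C)\leq C_12^r/\delta .
\end{equation}

The map $x\mapsto2\pi\gamma_1((-\infty,x])$ is Lipschitz and sends $\gamma_1$ to Haar measure on $\T$. Applied in each coordinate, it pulls $\mathcal S_d$ back into $\mathcal T_d$, because a monomial of degree less than $d$ depends on fewer than $d$ variables. Let $\Phi$ be the sum of $2B$ independent copies of the $r$-th phase, and let $g$ be the pullback of $e^{i\Phi}$. Then
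$$
|g|=1,\qquad\dist_p(g,\mathcal T_{d_r})\leq\tfrac14,\qquad\|\nabla g\|_p^2\leq\|\nabla g\|_2^2\leq C\Lambda_r .
$$
Lemma~\ref{test} gives $\lambda_p(d_r)\leq C\Lambda_r$.

Taking tensor powers of a test function shows that $\lambda_p(kd)\leq k\lambda_p(d)$. Hence $\lambda_p(d)/d\leq2\lambda_p(d_r)/d_r$ whenever $d\geq d_r$. If $\delta\log d\geq C_1$, take the largest $r$ with $C_12^r\leq\delta\log d$. Then $d\geq d_r$, and \eqref{growth} gives
$$
\lambda_p(d)\leq Cd\exp(-2^r)\leq Cd^{\,1-\delta/(2C_1)}.
$$
If $\delta\log d<C_1$, the final bound holds because $\lambda_p(d)\leq d$. Since $\delta\geq(2-p)/2$, this proves the theorem for $p\geq\frac32$. For $1<p<\frac32$, use the functions $g$ constructed for the exponent $\frac32$. Their three displayed properties remain true for smaller $p$, so the same argument applies with $\delta=\frac13$. \hfill$\Box$

\subsection{Proof of Corollary~\ref{cor}}

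The lower bound for $\lambda_p(n,d)$ is Theorem~\ref{thm1} when $n\leq d$. For $n>d$ it follows from $\lambda_p(n,d)\asymp_p\lambda_p(d,d)$, which is a consequence of Theorem~\ref{thm2}. The upper bound follows from Theorems~\ref{thm2} and~\ref{thm3}, since $\kappa_p\leq2-p$. Finally, \eqref{meyer} and Lemma~\ref{test} give $F(n,p)^2\asymp_p\sup_d\,d/\lambda_p(n,d)$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm5}}

All norms are now taken in $L^p(\gamma_n;E)$. By contractivity and Lemma~\ref{heat},
$$
\|f\|\leq\int_0^\infty\|P_tLf\|\,dt\leq\|Lf\|\int_0^\infty\min\{1,2^ne^{-td/p^*}\}\,dt\leq\frac{2np^*}{d}\|Lf\| .
$$

For optimality, let $d\geq n$, $R^2=Kd$ and $r=n/(100R)$, with $K$ large in terms of $p$. Fix a smooth function $\chi:\R\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. Put $g(x)=\chi(|x|^2/r^2)$ and define $G:\R^n\to C_0(\R^n)$ by $G(x)=g(x+\cdot)$. Then $\|G\|=1$. Since $|\nabla g|\leq C/r$ and $|\sum_j\partial_j^2g|\leq Cn/r^2$,
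$$
\|LG\|\lesssim_p\frac{n}{r^2}+\frac{\sqrt n}{r}\lesssim_p\frac dn .
$$
Write $G(x)(v)=(2\pi)^{-n}\int\widehat g(\xi)e^{i\xi\cdot x}e^{i\xi\cdot v}\,d\xi$, where $|\widehat g|\leq|B_r|\leq(2\pi er^2/n)^{n/2}$. Remove from $G$ the part with $|\xi|\leq R$, and apply $I-\Pi_d$ to the rest. The result lies in the kernel of $\Pi_d$. By \eqref{hyper} and \eqref{poisson}, its distance from $G$ is at most
$$
\frac{|B_r|}{(2\pi)^n}\Big(|B_R|+C_p^d\int_{|\xi|>R}e^{-|\xi|^2/4}\,d\xi\Big)
\leq\Big(\frac{erR}{n}\Big)^n+C_p^de^{-R^2/8}\Big(\frac{4er^2}{n}\Big)^{n/2}\leq\frac16 .
$$
Let $\lambda$ be the best constant in the $E$-valued inequality. The proof of \eqref{avg} applies unchanged to $E$-valued functions, with $t=4/\lambda$. Since $\|G-P_sG\|\leq s\|LG\|$, it gives $1\leq8\|LG\|/\lambda+\frac12$. Hence $\lambda\lesssim_pd/n$. \hfill$\Box$

\end{document}
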